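# Sudakov's conjecture on making $K_{r+1}$-free graphs bipartite holds for all but finitely many $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sudakov conjectured in 2007 that, among $K_{r+1}$-free graphs, the complete $r$-partite graph with equal parts needs the most edge deletions to become bipartite. This was known for $r=3$ and, by a flag algebra computation, for $r=5$. We prove it for every odd $r\ge5$ and every even $r\ge10^4$, and we show that the extremal graph is unique. The bounds hold for every number of vertices, and the proofs use no computer.

## 1. Introduction

Let $\tau_B(G)$ be the least number of edges whose deletion makes $G$ bipartite. Puleo [11] studied the strong form of the Erdős–Gallai–Tuza conjecture, $\alpha_1(G)+\tau_B(G)\le n^2/4$. Here $G$ has $n$ vertices, and $\alpha_1(G)$ is the largest size of an edge set containing at most one edge of each triangle. Xu [13] made progress on it by bounding $\tau_B$ for graphs of small clique number, and Norin and Sun [10] then proved it in full.

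The problem behind Xu's approach goes back to Erdős and has remained open: how large can $\tau_B(G)$ be when $G$ is $K_{r+1}$-free? For $r=2$, Erdős conjectured the answer $n^2/25$, and the best known bound is $n^2/23.5$ for large $n$ [3]. For $r\ge3$, put
$$
\gamma_r=\frac{(r-1)^2}{4r^2}\quad(r\text{ odd}),\qquad\qquad \gamma_r=\frac{r-2}{4r}\quad(r\text{ even}).
$$
The complete $r$-partite graph with equal parts has $\tau_B=\gamma_rn^2$, since some optimal cut splits none of its parts.

**Conjecture (Sudakov [12]).** For $r\ge4$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $\tau_B(G)\le\gamma_rn^2$.

**Previous results.** Sudakov [12] proved the corresponding statement for $r=3$, including uniqueness of the extremal graph. This settled a conjecture of Erdős. Xu [13] obtained the bounds $29n^2/200$ for $r=4$ and $17n^2/100$ for $r=5$. Hu, Lidický, Martins, Norin and Volec [9] settled $r=5$ using flag algebras. To my knowledge no other case was known; see [2] for a 2026 account.

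**New results.**

**Theorem 1.** *Let $r\ge5$ be odd, or let $r\ge10^4$ be even. Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies*
$$\tau_B(G)\le\gamma_rn^2 .$$
*Equality holds if and only if $G$ is complete $r$-partite with parts of size $n/r$.*

Thus the conjecture holds whenever the forbidden clique has even order or is large. I do not prove it for even $r$ with $4\le r<10^4$. In those cases the next bound exceeds the conjectured one by $n^2/(4r^2)$.

**Corollary 2.** *Every graph $G$ with $n$ vertices and clique number $\omega$ satisfies $\tau_B(G)\le\frac14(1-1/\omega)^2n^2$.*

Erdős, Frankl and Rödl [6] showed that, for fixed $H$, every $H$-free graph on $n$ vertices can be made $K_{\chi(H)}$-free by deleting $o(n^2)$ edges. Theorem 1 therefore also gives the following.

**Corollary 3.** *If $\chi(H)=r+1$ with $r$ as in Theorem 1, then the maximum of $\tau_B$ over $H$-free graphs on $n$ vertices is $(\gamma_r+o(1))n^2$.*

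**Method.** Füredi's stability theorem [8] divides $G$ into $r$ nearly independent parts. Sending half of the parts to each side at random, as in [13], falls slightly short of the conjecture.

For odd $r$, we take the non-neighbourhood of a random vertex as one part. On average this part is larger than the others, and a suitable mixture of two cuts exploits the difference. The two cuts, and the use of an extra part near the Turán density, generalize steps in Sudakov's proof for $r=3$.

For even $r$, we first repeat the random choice, in the spirit of the recursive procedures in [1, 10]. This shows that a counterexample is very close to the Turán density. We then obtain a contradiction by biasing the random cut and by moving vertices between parts.

## 2. Preliminaries

Fix $r\ge2$ and a $K_{r+1}$-free graph $G$ on a set $V$ of $n\ge1$ vertices. **Give every vertex mass $r/n$.** From now on $|A|$ denotes the mass of $A$, so $|V|=r$. Integrals are sums weighted by mass. A vertex counts as a non-neighbour of itself. Put
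$$
d_A(y)=|N(y)\cap A|,\qquad W(A,B)=\int_A d_B,\qquad W(A)=W(A,A).
$$
So $W(A)$ is the mass of the *ordered* adjacent pairs in $A$.

Let $\beta=4r^2\tau_B(G)/n^2$. For every random function $f:V\to\{\pm1\}$,
$$
\beta\le\iint_{y\sim z}\bigl(1+\mathbb E f(y)f(z)\bigr).\tag{1}
$$
The bounds to be proved are $\beta\le(r-1)^2$ for odd $r$ and $\beta\le r(r-2)$ for even $r$.

For $U\subseteq V$ define
$$
T_k(U)=\Bigl(1-\frac1k\Bigr)|U|^2-W(U),\qquad D_k(U)=\min\sum_{i=1}^kW(S_i),
$$
where the minimum is over partitions of $U$ into $k$ possibly empty parts $S_1,\dots,S_k$. Write
$$T=T_r(V)=r(r-1)-W(V).$$

For a given partition $S_1,\dots,S_k$ of $U$, put $c_i=|S_i|$, $d_i=d_{S_i}$ and $\bar d_i=c_i-d_i$, and let
$$
D=\sum_iW(S_i),\quad m_{ij}=c_ic_j-W(S_i,S_j),\quad m=\sum_{i<j}m_{ij},\quad \sigma=\sum_i\Bigl(c_i-\frac{|U|}k\Bigr)^2 .
$$
Since $W(U)=D+|U|^2-\sum c_i^2-2m$, we have
$$
T_k(U)=\sigma+2m-D.\tag{2}
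$$

### Füredi's partition

We need the details of Füredi's argument [8], which builds on Erdős's proof of Turán's theorem [5].

**Lemma 4.** *A $K_{k+1}$-free set $U$ has a partition $S_1,\dots,S_k$ such that each $S_1\cup\dots\cup S_j$ is $K_{j+1}$-free and*
$$
\delta(y):=\sum_{i<j}\bar d_i(y)-d_j(y)\ge0\qquad(y\in S_j).\tag{3}
$$
*With $\Delta=\int_U\delta$, this partition satisfies*
$$
m=D+\Delta,\qquad T_k(U)=D+\sigma+2\Delta.\tag{4}
$$
*In particular, $0\le D_k(U)\le T_k(U)$.*

*Proof.* Put $U_k=U$. Let $U_{j-1}$ be the neighbourhood in $U_j$ of a vertex of maximum degree in $G[U_j]$, or the empty set if $U_j$ is empty. Then $U_j$ is $K_{j+1}$-free and $U_0=\emptyset$. Put $S_j=U_j\setminus U_{j-1}$. For $y\in S_j$ we have $\delta(y)=|U_{j-1}|-d_{U_j}(y)\ge0$. Integrating (3) gives $m=D+\Delta$, and (2) gives the other identity. ∎

If $T=0$, then $D=\sigma=m=0$ for this partition of $V$, so $G$ is complete $r$-partite with equal parts. **For Theorem 1 it therefore suffices to prove strict inequality when $T>0$.**

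### Random signs

Suppose $U$ is partitioned into $\ell\ge2$ parts. Give the parts signs $\pm1$, uniformly at random subject to their sum being $s$, and give each vertex the sign of its part. Each sign has mean $s/\ell$, and the product of the signs of two distinct parts has mean
$$\rho=\frac{s^2-\ell}{\ell(\ell-1)}.$$
The edges inside $U$ then contribute
$$
(1+\rho)W(U)+(1-\rho)D\tag{5}
$$
to (1). Taking $U=V$, $s=0$, and $\ell=r+1$ or $\ell=r$, we obtain
$$
\beta\le(r-1)^2+\frac{(r+1)D_{r+1}(V)-(r-1)T}{r}\qquad(r\text{ odd}),\tag{6}
$$
$$
\beta\le r(r-2)+\frac{rD_r(V)-(r-2)T}{r-1}\qquad(r\text{ even}).\tag{7}
$$

### A random vertex

**Lemma 5.** *Let $k\ge2$, and let $U$ be nonempty and $K_{k+1}$-free. Choose $v\in U$ uniformly at random and put*
$$U'=N(v)\cap U,\qquad A=U\setminus U',\qquad \xi=|A|-|U|/k.$$
*Then $U'$ is $K_k$-free, and:*

* **(a)** $\mathbb E\xi=T_k(U)/|U|$;
* **(b)** $\mathbb E[W(A)+W(A,U')]=\mathbb E[\,|A||U'|\,]$;
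* **(c)** $T_k(U)=\mathbb E\bigl[W(A)+T_{k-1}(U')+\frac k{k-1}\xi^2\bigr]$;
* **(d)** $\mathbb EW(A)\le\mathbb E\xi^2+6T_k(U)/k$.

*Proof.* A clique in $U'$ extends by $v$, so $U'$ is $K_k$-free. Part (a) follows from $\mathbb E|U'|=W(U)/|U|$.

A vertex $y\in U$ lies in $U'$ with probability $d_U(y)/|U|$. Hence
$$\mathbb EW(U',U)=\frac1{|U|}\int_Ud_U^2=\mathbb E|U'|^2.$$
Subtracting this from $W(U)=|U|\,\mathbb E|U'|$ gives (b).

Part (c) follows from (b) and the identity
$$
T_k(U)-T_{k-1}(U')=\frac k{k-1}\xi^2+2|A||U'|-2W(A,U')-W(A).
$$

Both sides of (d) are homogeneous of degree two in the masses, so we may rescale to $|U|=k$. Let $I$ be the mass of the ordered triples in $U$ that span no edge, with repeated vertices allowed. By (a),
$$
\mathbb EW(A)=\mathbb E|A|^2-\frac Ik=1+\frac{2T_k(U)}k+\mathbb E\xi^2-\frac Ik .
$$
It remains to show that $I\ge k-4T_k(U)$. Take the partition of Lemma 4. By the union bound, the triples inside $S_i$ contribute to $I$ at least
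$$
\max\{0,\;c_i^3-3c_iW(S_i)\}\ \ge\ \min\{c_i,\tfrac43\}\bigl(c_i^2-3W(S_i)\bigr)\ \ge\ 3c_i-2-4W(S_i).
$$
The last step uses $c^3\ge3c-2$ and $\frac43c^2\ge3c-2$ for $c\ge0$. Summing over $i$ gives $I\ge k-4D\ge k-4T_k(U)$. ∎

## 3. Odd $r$

We treat large and small $T$ separately.

**Proposition 6.** *If $r\ge3$ is odd and $T>\dfrac{4r(r-1)}{(r+1)(r^2-r+2)}$, then $\beta<(r-1)^2$.*

*Proof.* Put $q=r-1$, which is even. Apply Lemma 5 with $U=V$ and $k=r$. Write $x=\xi/q$ and $T'=T_q(U')$, so that
$$|A|=1+qx,\qquad |U'|=q(1-x),\qquad W(U')=q(q-1)(1-x)^2-T'.$$
Parts (a) and (c) give
$$
\mathbb Ex=\frac T{q(q+1)},\qquad \mathbb E[W(A)+T']=q(q+1)\,\mathbb E[x-x^2].\tag{8}
$$

By Lemma 4, $U'$ has a partition into $q$ parts with $D\le T'$. Give these parts random signs with sum $s\in\{0,2\}$. By (5), the edges inside $U'$ contribute to (1) at most
$$
(q^2-2q+s^2)(1-x)^2+\frac{2(q-s^2)}{q(q-1)}T'.\tag{9}
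$$

*First cut.* Take $s=0$, and give the vertices of $A$ independent uniform signs. The edges meeting $A$ contribute $W(A)+2W(A,U')$. By Lemma 5(b), this has the same mean as $2|A||U'|-W(A)$. Adding (9) gives
$$
\beta-q^2\le\mathbb E\Bigl[2qx-(q^2+2q)x^2-W(A)+\frac2{q-1}T'\Bigr].\tag{10}
$$

*Second cut.* Take $s=2$, and give all of $A$ the sign $-1$. The edges meeting $A$ contribute $2W(A)+2(1-\frac2q)W(A,U')$. This has the same mean as $2(1-\frac2q)|A||U'|+\frac4qW(A)$. Adding (9) gives
$$
\beta-q^2\le\mathbb E\Bigl[-(2q+4)x-(q^2-2q-4)x^2+\frac4qW(A)+\frac{2(q-4)}{q(q-1)}T'\Bigr].\tag{11}
$$

Multiply (10) by $2q+4$, multiply (11) by $q(q+1)$, and add. The terms $W(A)$ and $T'$ receive the same coefficient:
$$
(q^2+3q+4)(\beta-q^2)\le\mathbb E\Bigl[2q\bigl(W(A)+T'\bigr)-2q(q^2+q-2)x-q(q^3+q^2+2q+4)x^2\Bigr].
$$
By (8), the right side equals
$$
4q\,\mathbb Ex-q(q+2)(q^2+q+2)\,\mathbb Ex^2 .
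$$
Since $\mathbb Ex^2\ge(\mathbb Ex)^2$, this is negative when $\mathbb Ex>\frac4{(q+2)(q^2+q+2)}$. By (8), that is exactly the hypothesis. ∎

**Proposition 7.** *If $r\ge3$ is odd and $0<T<\dfrac{16r(r+1)}{(5r+3)^2}$, then $\beta<(r-1)^2$.*

*Proof.* We build a clique greedily, as in [7, 4]. Put $R_0=V$. For $j=1,\dots,r$, choose a vertex $v_j\in R_{j-1}$ whose degree *in $G$* is largest, and put
$$R_j=R_{j-1}\cap N(v_j),\qquad C_j=R_{j-1}\setminus R_j .$$
Let $B_j$ be the set of non-neighbours of $v_j$ in $C_1\cup\dots\cup C_{j-1}$. If $R_{j-1}$ is empty, take $R_j$, $C_j$ and $B_j$ to be empty. Since $G$ is $K_{r+1}$-free, $R_r=\emptyset$, so the sets $C_j$ partition $V$.

Write $|C_j|=1+u_j$ and $b_j=|B_j|$, and note that $\sum u_j=0$. Every $y\in C_j$ satisfies
$$r-d_V(y)\ge r-d_V(v_j)=1+u_j+b_j.$$
Since $\int_V(r-d_V)=r+T$, it follows that
$$
T\ge\sum_ju_j^2+\sum_j(1+u_j)b_j.\tag{12}
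$$
As $T<1$, no $C_j$ is empty. So $v_1,\dots,v_r$ all exist, and they form a clique.

Put $Z=\bigcup_jB_j$ and $b=\sum_jb_j$. Every vertex of $C_j\setminus Z$ is adjacent to all $v_i$ with $i\ne j$, so $C_j\setminus Z$ is independent. Using $Z$ as an extra part, and $T_r(Z)\ge0$, we get
$$
D_{r+1}(V)\le W(Z)\le\frac{r-1}rb^2 .
$$
By (6), it suffices to show that $b<z$, where $z=\sqrt{rT/(r+1)}$.

Suppose $b\ge z$. Then (12) remains true with $b_j$ replaced by $b_j'=b_jz/b$. Using $\sum b_j'=z$ and $\sum u_j=0$, we obtain
$$
T\ge z+\sum_j\Bigl(u_j^2+u_j\bigl(b_j'-\tfrac zr\bigr)\Bigr)\ge z-\frac14\sum_j\bigl(b_j'-\tfrac zr\bigr)^2\ge z-\frac{r-1}{4r}z^2 .
$$
Substituting the value of $z$ gives $\frac{5r+3}{4(r+1)}T\ge\sqrt{\frac{rT}{r+1}}$. Hence $T\ge\frac{16r(r+1)}{(5r+3)^2}$, a contradiction. ∎

**Proof of Theorem 1 for odd $r$.** We check that the two propositions cover every $T>0$. For $r=5$, they cover $T>20/33$ and $T<30/49$, and $20/33<30/49$. For $r\ge7$,
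$$
\frac{4r(r-1)}{(r+1)(r^2-r+2)}<\frac4{r+1}\le\frac12<\frac{16r}{25(r+1)}<\frac{16r(r+1)}{(5r+3)^2}.\qquad∎
$$

**Proof of Corollary 2.** Put $r=\omega$. The case $r=1$ is trivial, the case $r=3$ is Sudakov's theorem, and odd $r\ge5$ was just proved. For even $r$, Lemma 4 and Lemma 5(a),(c) give
$$D_r(V)\le\mathbb E[W(A)+T_{r-1}(U')]\le T-\frac{T^2}{r(r-1)}.$$
Then (7) gives
$$\beta\le r(r-2)+\frac{2T}{r-1}-\frac{T^2}{(r-1)^2}\le(r-1)^2.\qquad∎$$

## 4. Even $r$

Let $r\ge10^4$ be even. Suppose for a contradiction that $T>0$ and $\beta\ge r(r-2)$. Put $\mu=2T/r$. By (7),
$$
D_r(V)\ge T-\mu.\tag{13}
$$

### Step 1: $\mu\le1/125$

Put $V_0=V$. For $0\le j\le r-2$, apply Lemma 5 with $U=V_j$ and $k=r-j$. Call the resulting neighbourhood $V_{j+1}$ and the resulting deviation $\xi_j$. If $V_j$ is empty, put $V_{j+1}=\emptyset$ and $\xi_j=0$. Define
$$
t_j=\mathbb E\,T_{r-j}(V_j),\qquad w_j=\mathbb E\,W(V_j\setminus V_{j+1}),\qquad g_j=\frac{r-j}{r-j-1}\,\mathbb E\xi_j^2 .
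$$
Parts (c), (d) and (a) of the lemma, together with $|V_j|\le r$, give respectively
$$
t_j=w_j+t_{j+1}+g_j,\qquad w_j\le g_j+\frac{6t_j}{r-j},\qquad g_j\ge\frac{t_j^2}{r^2}.\tag{14}
$$

The sets $V_j\setminus V_{j+1}$ and the independent set $V_{r-1}$ form a partition of $V$ into $r$ parts. Also $t_0=T$ and $t_{r-1}=0$. Hence $D_r(V)\le\sum w_j=T-\sum g_j$, and (13) gives $\sum g_j\le\mu$.

By (14), $t_{j+1}\ge(1-\frac6{r-j})t_j-2g_j$. Moreover,
$$\Bigl(1-\frac6{r-j}\Bigr)\Bigl(1-\frac{6j}r\Bigr)\ge1-\frac{6(j+1)}r.$$
Induction therefore gives, for $j\le r/6$,
$$
t_j\ge\Bigl(1-\frac{6j}r\Bigr)T-2\sum_{i<j}g_i\ge\frac{r-4-6j}{r}\,T .
$$
Bounding the following sum below by an integral, we get
$$
\frac{2T}r\ge\sum_jg_j\ge\frac{T^2}{r^4}\sum_{0\le j\le(r-4)/6}(r-4-6j)^2\ge\frac{T^2(r-4)^3}{18r^4}.
$$
Thus $T\le36\bigl(\frac r{r-4}\bigr)^3\le40$, and so $\mu\le80/r\le1/125$.

For the rest of the proof, fix the partition $S_1,\dots,S_r$ of $V$ given by Lemma 4, and write $c_i=1+u_i$. Then $\sum u_i=0$ and $\sum u_i^2=\sigma$. By (4) and (13),
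$$
\sigma+2\Delta=T-D\le\mu .\tag{15}
$$
In particular, $0.9\le c_i\le1.1$ for every $i$.

### Step 2: $m_{ab}\le\mu$ for all $a\ne b$

Let $\varepsilon\in\{\pm1\}^r$ have sum zero. Giving $S_i$ the sign $\varepsilon_i$ in (1) yields
$$
\beta\le W(V)+D+\sum_{i\ne j}\varepsilon_i\varepsilon_j(c_ic_j-m_{ij}).
$$
We have $\sum_{i\ne j}\varepsilon_i\varepsilon_jc_ic_j=(\sum\varepsilon_iu_i)^2-r-\sigma$, and $W(V)+D\le r(r-1)-\sigma$ by (4). Since $\beta\ge r(r-2)$, it follows that
$$
0\le-2\sigma+\Bigl(\sum_i\varepsilon_iu_i\Bigr)^2-2\sum_{i<j}\varepsilon_i\varepsilon_jm_{ij}.\tag{16}
$$

Choose $\varepsilon$ uniformly among the vectors with sum zero. The square in (16) has mean $\frac r{r-1}\sigma$. Now condition on $\varepsilon_a=\varepsilon_b$. This event has probability $\frac{r-2}{2(r-1)}$, so the conditional mean of the square is at most $\frac{2r}{r-2}\sigma$.

If exactly one of $i,j$ lies in $\{a,b\}$, the conditional mean of $\varepsilon_i\varepsilon_j$ is $-\frac2{r-2}$. If neither does, it is $\frac{6-r}{(r-2)(r-3)}\ge-\frac2{r-2}$. Averaging (16) therefore gives
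$$
0\le\frac{4\sigma}{r-2}-2m_{ab}+\frac4{r-2}(m-m_{ab}).
$$
Hence $m_{ab}\le2(\sigma+m)/r$. By (4), $\sigma+m=T-\Delta\le T$, so $m_{ab}\le\mu$.

### Step 3: few vertices have small degree into an earlier part

Let $Y$ be the set of vertices $y$ such that $y\in S_j$ and $d_i(y)\le1/4$ for some $i<j$. Fix one such index $i=i(y)$ for each $y\in Y$. Put $\zeta=1.1\mu$. We claim that
$$
|Y|<\zeta.\tag{17}
$$

For $y\in Y\cap S_j$ and $i=i(y)$, equation (3) gives $d_j(y)\ge c_i-d_i(y)-\delta(y)$. Therefore
$$
d_j(y)-d_i(y)\ge\tfrac12-\sqrt\sigma-\delta(y).\tag{18}
$$

Suppose $|Y|\ge\zeta$. Move each $y\in Y$ to part $i(y)$, independently with probability $p=\zeta/|Y|$. Let $D'$ be the value of $D$ for the new partition.

To compute $\mathbb ED'$, let $e_1,\dots,e_r$ be the standard basis of $\mathbb R^r$. Put $\phi(y)=e_j$ for $y\in S_j$. Put $\psi(y)=e_{i(y)}-\phi(y)$ for $y\in Y$, and $\psi(y)=0$ otherwise. Distinct vertices $y,z$ end in the same part with probability
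$$\langle\phi(y)+p\psi(y),\,\phi(z)+p\psi(z)\rangle,$$
and $\langle\psi(y),\psi(z)\rangle\le2$. Integrating over adjacent pairs, and using (18) and then (4), we get
$$
\begin{aligned}
\mathbb ED'&\le D-2p\int_Y\bigl(\tfrac12-\sqrt\sigma-\delta\bigr)+2p^2|Y|^2\\
&\le D+2\Delta-\zeta+2\zeta\sqrt\sigma+2\zeta^2\\
&=T-\zeta+3\zeta^2-(\sqrt\sigma-\zeta)^2 .
\end{aligned}
$$
Since $0<\mu\le1/125$, we have $\zeta-3\zeta^2=1.1\mu(1-3.3\mu)>\mu$. So $\mathbb ED'<T-\mu$, contradicting (13). This proves (17).

### Step 4: the contradiction

Put $M_j=\sum_{h<i\le j}m_{hi}$, so that $M_0=M_1=0$. Let $K\le r$ be the largest index with $M_{K-1}<1/25$.

Let $j\le K$, and let $yz$ be an edge inside $S_j\setminus Y$. Then $j\ge2$, because $S_1$ is independent. For $i<j$ put $L_i=N(y)\cap N(z)\cap S_i$.

We claim that $|L_i|<1/5$ for some $i<j$. Otherwise, choose a uniformly random vertex from each $L_i$, independently. The expected number of non-adjacent pairs among the chosen vertices is at most $25M_{j-1}<1$, so some choice is a clique. Together with $y$ and $z$ it forms a $K_{j+1}$ in $S_1\cup\dots\cup S_j$, contrary to Lemma 4.

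Fix such an $i$. Since $y\notin Y$,
$$\bar d_i(z)\ge d_i(y)-|L_i|>\tfrac14-\tfrac15=0.05,$$
and likewise $\bar d_i(y)>0.05$. Also $\bar d_i(y)+\bar d_i(z)\ge c_i-|L_i|>0.7$. Consequently
$$\bar d_i(y)\,\bar d_i(z)>0.05\cdot0.65>\tfrac1{31}.$$

Thus every edge $yz$ inside $S_j\setminus Y$ satisfies $1\le31\sum_{i<j}\bar d_i(y)\bar d_i(z)$. We integrate this, using $\int_{S_j}\bar d_i=m_{ij}$ and Steps 1 and 2:
$$
W(S_j\setminus Y)\le31\sum_{i<j}m_{ij}^2\le31\mu\sum_{i<j}m_{ij}\le\tfrac14(M_j-M_{j-1}).
$$
Since $c_j\le1.1$, we also have $W(S_j)\le W(S_j\setminus Y)+2.2\,|Y\cap S_j|$.

Now integrate (3) over $S_1\cup\dots\cup S_K$. Using (15) and (17), we find
$$
M_K\le\sum_{j\le K}W(S_j)+\Delta\le\tfrac14M_K+2.2\,|Y|+\tfrac12\mu\le\tfrac14M_K+3\mu .
$$
Hence $M_K\le4\mu<1/25$, and the maximality of $K$ forces $K=r$. By (15) and (4),
$$
T-\mu\le D\le m=M_r\le4\mu .
$$
This gives $T\le5\mu=10T/r$, which is impossible because $T>0$ and $r\ge10^4$. The proof of Theorem 1 is complete. ∎

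## 5. The remaining cases

The threshold $10^4$ has not been optimized. The case $r=4$ may be delicate, because it has near-extremal graphs quite unlike the Turán graph. The join of $C_5$ and $K_{4,4}$ is $K_5$-free, has 13 vertices, and has $\tau_B=21$. Its balanced blow-ups need $21n^2/169>0.1242\,n^2$ deletions, while the conjectured maximum is $0.125\,n^2$.
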